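\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\begin{center}
{\Large\bf Large automorphisms of extremal unimodular lattices\\ in dimension 72.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\sc Abstract.}
{\small
A theorem of Nebe states that $\Gamma_{72}$ is the only extremal even unimodular
lattice of dimension 72 with a large automorphism. We show by hand, without
enumerating any genus, that such an automorphism has, up to sign, one of 23
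characteristic polynomials. This simplifies the reduction in Nebe's proof but
falls short of a complete new proof. For 22 of the polynomials we can only quote
her concluding machine computations. For the last one,
$\Phi_{180}\Phi_{60}\Phi_{20}$, we show that the argument in the arXiv version
of her paper is incorrect, and we leave that case open.
}

\section{Introduction}

This note reconsiders the classification in \cite{Nebe} of the 72-dimensional
extremal lattices with a large automorphism.

All lattices are positive definite. The {\em norm} of a vector $x$ is $(x,x)$,
and $\min(L)$ is the least norm of a nonzero vector of $L$. We write $L^{\#}$
for the {\em dual lattice}. If $L$ is integral, its {\em discriminant group}
$D(L):=L^{\#}/L$ has order $\det(L)$, and $L$ is {\em $p$-elementary} if
$pD(L)=0$. An even unimodular lattice of dimension 72 is {\em extremal} if its
minimum is 8. The first example, $\Gamma_{72}$, was found in \cite{dim72}.
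The Leech lattice $\Lambda_{24}$ is the only even unimodular lattice of
dimension 24 without vectors of norm 2 \cite{Conway}.

An automorphism $\sigma$ of a 72-dimensional lattice $\Gamma$ is {\em large}
if its characteristic polynomial $\chi$ is divisible by a cyclotomic polynomial
$\Phi_n$ of degree $\varphi(n)>36$. In this situation we put
$$Z:=\{x\in\Gamma\mid \Phi_n(\sigma)x=0\},\qquad F:=\{x\in\Gamma\mid (x,Z)=0\},$$
so that $\chi=\Phi_n\chi_F$, where $\chi_F$ is the characteristic polynomial
on $F$. The main theorem of \cite{Nebe} asserts that an extremal $\Gamma$ with a
large automorphism is isometric to $\Gamma_{72}$. Its proof first restricts
$n$, $Z$ and $F$, and then searches through the remaining lattices. Both stages
use {\sc Magma}. Our result replaces the first stage.

\begin{theorem}\label{main}
Let $\sigma$ be a large automorphism of an extremal even unimodular lattice
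$\Gamma$ of dimension $72$. After replacing $\sigma$ by $-\sigma$ if necessary,
one of the following holds.
\begin{itemize}
\item[(a)] $\chi=\Phi_n$ with $n\in\{91,95,111,117,135,148,152,216,228,252\}$.
\item[(b)] $\chi=\Phi_{71}\Phi_1^2$ and $\det(Z)=71$.
\item[(c)] $\varphi(n)=48$, the lattices $Z$ and $F$ are $p$-elementary, and
$p$, $F$, $n$, $\chi_F$ are as follows.
$$\begin{array}{|c|c|l|}\hline
p & F & (n,\chi_F)\\ \hline
2 & \sqrt2\Lambda_{24} & (104,\Phi_{52}),\ (112,\Phi_{56}),\ (140,\Phi_{35}),\\
  & & (156,\Phi_{39}),\ (168,\Phi_{84})\\ \hline
3 & \sqrt3\Lambda_{24} & (105,\Phi_{35}),\ (156,\Phi_{52}),\ (168,\Phi_{56}),\\
  & & (180,\Phi_{20}\Phi_{60})\\ \hline
5 & \det(F)=5^{12} & (105,\Phi_{21}^2),\ (140,\Phi_{28}^2),\ (180,\Phi_{36}^2)\\ \hline
\end{array}$$
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Grant the machine computations of \cite{Nebe} listed in Section \ref{rest}.
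Then $\Gamma\cong\Gamma_{72}$ or $\chi=\Phi_{180}\Phi_{60}\Phi_{20}$.
\end{corollary}

{\bf What is not proved.}
The corollary falls short of an independent proof of Nebe's theorem in two ways.
First, the quoted computations contain a large part of the difficulty, and we
have neither replaced nor repeated them. Second, one polynomial is left over.
It is discarded in \cite{Nebe} on the ground that the Leech lattice has no
automorphism of a certain kind, but Proposition \ref{gap} constructs one.
This is a gap in the argument, not a counterexample to the theorem.
All references to \cite{Nebe} are to the arXiv version; we have not compared the
journal version.

{\bf Earlier work.}
The sublattice $Z\perp F$, the use of Blichfeldt's bound and the final comparison
with $\Aut(\Lambda_{24})$ are taken from \cite{dim48,Nebe}. The simplification
comes from two other classical tools.

The first is the vanishing of the sum of the residues of a modular form of
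weight 2. It goes back to Siegel in this context; compare
\cite{MOS,Quebbemann}. One such identity, supplemented once by a harmonic theta
series as in \cite{BV}, replaces the genus enumerations for the primes 5 and 7
in the first stage of \cite{Nebe}. These include the 482 Hermitian lattices over
$\Z[\zeta_{25}]$.

The second is counting vectors modulo the order of an automorphism, which
Skoruppa \cite{Skoruppa} considered in dimension 72. Together with Venkov's
design property it replaces the enumeration of 118 lattices for the prime 17.

Besides standard facts on lattices and modular forms, the proof of
Theorem \ref{main} uses the conjugacy classes of $\Aut(\Lambda_{24})$ and one
theorem of Nebe and Venkov in dimension 12. It uses no result of \cite{Nebe}.

\section{Some lattices of minimum 8}

Blichfeldt's bound \cite{Bl1} says that a lattice $L$ of dimension $e$ satisfies
\begin{equation}\label{blich}
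\det(L)\geq \left(\frac{\min(L)}{8}\right)^{e}\beta(e),\qquad
\beta(e):=\frac{(4\pi)^e}{((1+e/2)!)^2}.
\end{equation}
From $\beta(0)=1$ and $\beta(2k)=16\pi^2\beta(2k-2)/(k+1)^2$ we get
$$\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
e&2&4&6&8&10&12&14,16,\ldots,32&22,24\\ \hline
\beta(e)>&39&690&6800&43000&10^5&6\cdot10^5&10^6&6\cdot10^6\\ \hline
\end{array}$$
As $\log\beta$ is concave and $\beta(22)>2^{22}$, we also have
\begin{equation}\label{two}
\beta(e)>2^e\quad\mbox{ for }1\leq e\leq22 .
\end{equation}

For $p$-elementary lattices the theta series gives more. Let $p$ be an odd
prime, $q=\exp(2\pi i w)$ and $\theta_L=\sum_{x\in L}q^{(x,x)/2}$. Let
$\eta=q^{1/24}\prod_{j\geq1}(1-q^j)$ and $\eta_p(w)=\eta(pw)$. The Eisenstein
series
$$E=1+\frac{24}{p-1}\sum_{j\geq1}\Big(\sum_{d\mid j,\ p\nmid d}d\Big)q^j$$
has weight 2 on $\Gamma_0(p)$ and satisfies $E(-1/(pw))=-pw^2E(w)$.
We write $\CT$ for the constant term of a Laurent series in $q$.

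\begin{lemma}\label{residue}
Let $L$ be even and $p$-elementary, of dimension $2k$ and determinant $p^s$,
and put $L':=\sqrt p L^{\#}$. Let $a,b$ be integers with $a+b=2k$,
$b\equiv s\pmod2$ and $a+pb\equiv pa+b\equiv0\pmod{24}$. Then
$$\CT\left(\frac{E\,\theta_L}{\eta^a\eta_p^b}\right)
=p^{(b-s)/2}\,\CT\left(\frac{E\,\theta_{L'}}{\eta^b\eta_p^a}\right).$$
\end{lemma}

\begin{proof}
Both $\theta_L$ and $\eta^a\eta_p^b$ transform under $\Gamma_0(p)$ with weight
$k$ and character $\big(\frac{(-1)^kp^s}{\cdot}\big)$; see
\cite[Chapter 3]{Ebeling} and \cite[Theorem 1.64]{Ono}. So
$G:=E\theta_L/(\eta^a\eta_p^b)$ has weight 2 and trivial character, and it is
holomorphic on the upper half plane. The residues of $G\,dw$ at the two cusps
add up to zero, which means that $G(w)$ and $G(-1/(pw))/(pw^2)$ have opposite
constant terms. Now insert
$\theta_L(-1/(pw))=(pw/i)^kp^{-s/2}\theta_{L'}(w)$ and
$\eta(-1/w)=\sqrt{w/i}\,\eta(w)$.
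\end{proof}

Part (a) of the next result is also obtained in \cite{Nebe}, by means of the
Niemeier lattices.

\begin{proposition}\label{elem}
Let $L$ be even and $p$-elementary, of dimension $e$, determinant $p^s$ and
minimum at least $8$.
\begin{itemize}
\item[(a)] If $p=3$, then $e\neq18$, and $e=24$ implies $L\cong\sqrt3\Lambda_{24}$.
\item[(b)] It is impossible that $p=5$, $e=12$ and $s$ is odd.
\item[(c)] It is impossible that $p=5$, $e=40$ and $s\leq10$ is even.
\item[(d)] It is impossible that $p=7$, $e=12$ and $s$ is even.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\theta_L=1+Aq^4+\ldots$ We apply Lemma \ref{residue} with the following
data. The last column is the left hand side of the identity.
{\small
$$\begin{array}{|c|c|c|l|c|}\hline
p&e&(a,b)&\eta^{-a}\eta_p^{-b}&\CT\\ \hline
3&18&(-9,27)&q^{-3}(1-9q+27q^2+15q^3+\ldots)&27\\
3&24&(0,24)&q^{-3}(1+24q^3+\ldots)&36\\
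5&12&(-3,15)&q^{-3}(1-3q+5q^3+\ldots)&-25\\
5&40&(32,8)&q^{-3}(1+32q+560q^2+7040q^3+\ldots)&11000\\
7&12&(-2,14)&q^{-4}(1-2q-q^2+2q^3+q^4+\ldots)&A-7\\ \hline
\end{array}$$}%
The first coefficients of $E$ are $1,12,36,12$ for $p=3$, they are $1,6,18,24$
for $p=5$, and $1,4,12,16,28$ for $p=7$. In the rows with $a<0$ we have
$pa+b=0$, so the right hand side is $p^{(b-s)/2}$.

(a) An even lattice of odd determinant has $(-1)^{e/2}\det(L)\equiv1\pmod4$.
Hence $s\equiv e/2\equiv b\pmod2$. For $e=18$ the identity gives $s=21>e$,
which is absurd. For $e=24$ it reads $36=3^{(24-s)/2}(36+r)$, where $r$ is the
number of vectors of norm 2 in $L'$. So $s=24$ and $r=0$, whence
$L'\cong\Lambda_{24}$ and $L\cong\sqrt3\Lambda_{24}$.

(b) The two sides of the identity have different signs.

(c) The series $E$, $\theta_{L'}$, $\eta^{-8}$ and $\eta_5^{-32}$ have
nonnegative coefficients, and their product starts with $q^{-7}$. The
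coefficients of $q^6$ and $q^7$ in $\prod(1-q^j)^{-8}$ are $7704$ and $22528$.
So the right hand side is at least $(22528+6\cdot7704)/5>11000$.

(d) The identity gives $A=7+7^{7-s/2}\equiv2\pmod3$. For a harmonic polynomial
$P$ of degree 2, the series $\sum_{x\in L}P(x)q^{(x,x)/2}$ is a cusp form of
weight 8 on $\Gamma_0(7)$. It has order at least 4 at $\infty$ and at least 1 at
$0$. It also vanishes at both elliptic points of order 3, because $3\nmid8$.
As $4+1+\frac23>\frac{16}3$, it is zero by the valence formula. Taking
$P(x)=(x,v)^2-\frac8{12}(x,x)$ with $v\in L$ of norm 8, we find that the integer
$\sum_{(x,x)=8}(x,v)^2$ equals $16A/3$. This contradicts $3\nmid A$.
\end{proof}

\section{Automorphisms of prime order}

From now on $\Gamma$ is an extremal even unimodular lattice of dimension 72.
Let $M\leq\Gamma$ be a primitive sublattice with orthogonal complement $M^\perp$
in $\Gamma$. The orthogonal projections of $\Gamma$ are $M^{\#}$ and
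$(M^\perp)^{\#}$. They induce isomorphisms
\begin{equation}\label{glue}
D(M)\cong\Gamma/(M\perp M^\perp)\cong D(M^\perp)
\end{equation}
that commute with all automorphisms of $\Gamma$ preserving $M$.

Let $\tau\in\Aut(\Gamma)$ have prime order $p$. Its fixed lattice $F(\tau)$ has
dimension $e=72-z(p-1)$, where $z$ is the rank of $Z(\tau):=F(\tau)^\perp$ over
$\Z[\zeta_p]$. We include a proof of the following known facts
(see \cite{dim48,Nebe}).

\begin{lemma}\label{type}
The lattices $F(\tau)$ and $Z(\tau)$ are $p$-elementary of the same determinant
$p^s$, with $s\leq\min(z,e)$. If $p$ is odd, then $s\equiv z\pmod2$. If $p=2$,
then no eigenspace of $\tau$ has its dimension in $\{1,\ldots,22\}$.
\end{lemma}

\begin{proof}
By \eqref{glue} the common discriminant group is annihilated by $\tau-1$ and by
$\Phi_p(\tau)$, hence by $p$. It is therefore a quotient of
$F(\tau)^{\#}/pF(\tau)^{\#}$ and of $Z(\tau)^{\#}/(\tau-1)Z(\tau)^{\#}$, which
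have orders $p^e$ and $p^z$. For odd $p$ the integral alternating form
$((\tau-\tau^{-1})x,y)$ on $Z(\tau)$ has determinant $p^{z+s}$, and this must be
a square. The last claim follows from \eqref{blich} and \eqref{two}.
\end{proof}

\begin{corollary}\label{25}
No automorphism of $\Gamma$ has order $25$. No automorphism of order $3$ or $7$
has a fixed lattice of dimension $12$.
\end{corollary}

\begin{proof}
If $\tau$ is the fifth power of an element of order 25, then
$z\in\{5,10,15\}$. For $z=5$ we have $\det Z(\tau)\leq5^5<\beta(20)$. For $z=10$
apply Proposition \ref{elem}(c) to $Z(\tau)$, and for $z=15$ apply
Proposition \ref{elem}(b) to $F(\tau)$.

Now let $e=12$. If $p=3$, then $\det F(\tau)\leq3^{12}<\beta(12)$. If $p=7$,
then $z=10$, so $s$ is even and Proposition \ref{elem}(d) applies.
\end{proof}

The number of vectors of norm 8 in $\Gamma$ is
$$N=6218175600=2^4\,3^5\,5^2\cdot7\cdot13\cdot19\cdot37,$$
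and by Venkov's theorem they form a spherical 11-design (see \cite{MOS,BV}).
Fix one of them, $v$, and let $n_j$ count those $x$ with $(x,v)=j$. Since
$|(x,v)|\leq4$ unless $x=\pm v$, the design property gives
$$8^{2k}+\sum_{j=1}^4n_jj^{2k}
=\frac N2\cdot\frac{64^k\cdot1\cdot3\cdots(2k-1)}{72\cdot74\cdots(70+2k)}
\qquad(k=1,\ldots,4).$$
The unique solution of this system is
\begin{equation}\label{nj}
(n_1,n_2,n_3,n_4)=71\cdot(2^{16}\cdot325,\ 2^{13}\cdot483,\ 2^{16}\cdot3,\ 1800).
\end{equation}

\begin{lemma}\label{17}
$(p,z)\neq(17,4)$.
\end{lemma}

\begin{proof}
Otherwise $F(\tau)$ has dimension 8 and determinant at most
$17^4<(10/8)^8\beta(8)$. So the set $X$ of its vectors of norm 8 is not empty.
For $v\in X$ let $m_j$ count the $x\in X$ with $(x,v)=j$. Nontrivial orbits of
$\tau$ have length 17, so $m_j\equiv n_j\pmod{17}$. By \eqref{nj},
$$(m_1,m_2,m_3,m_4)\equiv(6,9,9,11)\pmod{17}.$$
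The map $x\mapsto v-x$ pairs off the vectors counted by $m_4$. So $m_4$ is even
and hence at least 28. With $\psi(j):=j^2(96-5j^2)$ we obtain, for every $v\in X$,
$$\frac12\sum_{x\in X}\psi((x,v))\geq-14336+6\cdot91+9\cdot304+9\cdot459+28\cdot256=245>0.$$

On the other hand, the Gegenbauer polynomials $G_2(t)=t^2-\frac18$ and
$G_4(t)=t^4-\frac12t^2+\frac1{40}$ of the sphere $S^7$ satisfy
$\sum_{x,v\in X}G_k((x,v)/8)\geq0$; see \cite{DGS}. Since
$\psi(8t)=-4096\,(5G_4(t)+G_2(t))$, this gives
$\sum_{x,v\in X}\psi((x,v))\leq0$, a contradiction.
\end{proof}

\begin{theorem}\label{primes}
Assume $p\geq11$ and $e\leq32$. Then either $p=71$, or $p\in\{13,19,37\}$ and $e=0$.
\end{theorem}

\begin{proof}
If $e=0$, then $\tau$ permutes the minimal vectors without fixed points, so $p$
divides $N$. Let $e>0$ and $p\neq71$. We need $p^z\geq\beta(e)$, and by the table
for $\beta$ this leaves
$$(p,z,e)=(11,7,2),\ (11,6,12),\ (17,4,8),\ (23,3,6).$$
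In the first case $s=1$ by Lemma \ref{type}, and $11<\beta(2)$.
In the second case $s=6$, since $11^5<\beta(12)$. But Nebe and Venkov \cite{NV}
proved that no even 11-elementary lattice of dimension 12 and determinant $11^6$
has minimum $\geq8$. (For 11-modular lattices an elementary proof is given in
\cite{KT}.) The third case is Lemma \ref{17}. In the last case the value
$\gamma_6^6=64/3$ of the Hermite constant \cite{Bl2} gives
$\det F(\tau)\geq12288>23^3$.
\end{proof}

\section{The ideal lattice $Z$}

Let $\sigma\in\Aut(\Gamma)$ be large, with $n$, $Z$, $F$ and $\chi_F$ as in the
introduction. Through $\sigma$ both $Z$ and $Z^{\#}$ become fractional ideals of
$\Z[\zeta_n]$. Hence
$$D:=D(Z)\cong D(F)$$
is a cyclic $\Z[\zeta_n]$-module. Let $D_p$ be its Sylow $p$-subgroup, of order
$p^{s_p}$. We say that a factor $\Phi_m$ of $\chi_F$ {\em belongs to $p$} if
$n/m=p^k$ for some $k\geq1$. Let $f_p$ be the total degree of these factors,
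counted with multiplicity, and let $n_{p'}$ be the largest divisor of $n$ prime
to $p$.

\begin{lemma}\label{disc}
For every prime $p$ we have $pD_p=0$ and
$$s_p\leq\min\Big(f_p,\ \frac{\varphi(n)}{p-1}\Big).$$
All eigenvalues of $\sigma$ on $D_p$ have order $n_{p'}$. In particular the
order of $p$ modulo $n_{p'}$ divides $s_p$.
\end{lemma}

\begin{proof}
The minimal polynomial of $\sigma$ on $F$ annihilates $D$. It is a product of
distinct $\Phi_m$ with $\varphi(m)<\varphi(n)$. Modulo a prime ideal above $p$,
the element $\zeta_n$ has order $n_{p'}$ and the roots of $\Phi_m$ have order
$m_{p'}$. So $\Phi_m(\zeta_n)$ acts invertibly on $D_p$ unless $\Phi_m$ belongs
to $p$.

Thus $D_p=0$ if $p\nmid n$, and otherwise $D_p$ is annihilated by
$\zeta_n^{n/p}-1$. Being cyclic, it is then a quotient of
$\Z[\zeta_n]/(\zeta_p-1)$, an $\F_p$-algebra of dimension $\varphi(n)/(p-1)$.
It is consequently also a quotient of $F^{\#}/pF^{\#}$, on which $\sigma$ has
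exactly $f_p$ eigenvalues of order $n_{p'}$.
\end{proof}

\section{Large automorphisms}

\subsection{Proof of Theorem \ref{main}}

Changing the sign of $\sigma$ we may assume $n\not\equiv2\pmod4$. As 38 is not a
value of $\varphi$, we have $\dim(F)\leq32$.

Let $p\geq11$ be a prime divisor of $n$. Since $\varphi(p^2)>72$, an element
$\tau\in\langle\sigma\rangle$ of order $p$ generates the Sylow $p$-subgroup. It
therefore acts on $Z$ as a primitive $p$-th root of unity, so $F(\tau)\leq F$.
By Theorem \ref{primes}, either $n=71$ or all prime divisors of $n$ lie in
$\{2,3,5,7,13,19,37\}$. For $\varphi(n)=72$ this is the list in (a). The other
possibilities are
$$\begin{array}{|c|l|}\hline
\varphi(n)&n\\ \hline
40&75,\ 100\\
42&49\\
48&65,\ 104,\ 105,\ 112,\ 140,\ 144,\ 156,\ 168,\ 180\\
54&81\\
64&128,\ 160,\ 192,\ 240\\
70&71\\ \hline
\end{array}$$

\begin{lemma}
If $\varphi(n)\neq48,72$, then Theorem \ref{main}(b) holds.
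\end{lemma}

\begin{proof}
Corollary \ref{25} excludes 75 and 100. For the other values we use
Lemma \ref{disc}. If $n=49$, then $\det(F)\leq7^7<\beta(30)$. If $n=81$, then
$F$ is 3-elementary of dimension 18, against Proposition \ref{elem}(a). If
$\varphi(n)=64$, then no factor of degree at most 8 belongs to an odd prime, so
$\det(F)\leq2^8<\beta(8)$.

If $n=71$, then $\det(F)=71$ and $\Phi_1$ divides the quadratic polynomial
$\chi_F$. Were $\chi_F=\Phi_1\Phi_2$, the involution $\sigma^{71}$ would have a
one-dimensional eigenspace, against Lemma \ref{type}.
\end{proof}

From now on $\varphi(n)=48$. So $\dim(F)=24$ and $\det(F)>6\cdot10^6$.

\begin{lemma}\label{one}
There is exactly one prime $p$ with $f_p>0$, and $p\in\{2,3,5\}$.
\end{lemma}

\begin{proof}
Such a prime exists because $D\neq0$. We have $f_{13}=0$, since for $13\mid n$
the elements of order 13 in $\langle\sigma\rangle$ have no fixed vectors, by
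Theorem \ref{primes}. If $f_p,f_\ell>0$ for two different primes, then
$\varphi(n_{p'})+\varphi(n_{\ell'})\leq24$. Up to interchanging $p$ and $\ell$
this leaves two groups of cases.

\underline{$(n,p,\ell)=(112,2,7),\ (144,2,3),\ (168,2,7)$.}
Let $\iota$ be the involution in $\langle\sigma\rangle$. On
$\ker\Phi_m(\sigma)$ it acts as $-1$ if $m$ and the order of $\sigma$ are
divisible by the same powers of 2, and as $+1$ otherwise. Let $\epsilon$ be its
sign on $Z$, and let $V$ be its eigenspace for $-\epsilon$. A factor belonging
to $\ell$ has degree at least 8 and sign $\epsilon$, so $\dim(V)\leq16$. If
$\epsilon=1$, then $V\neq0$ because $\iota\neq1$. If $\epsilon=-1$, then
$V\neq0$ because a factor belonging to 2 has sign $+1$. This contradicts
Lemma \ref{type}.

\underline{$(n,p,\ell)=(105,5,7),\ (140,5,7),\ (180,5,3)$.}
Here $\chi_F$ is $\Phi_{21}\Phi_{15}g$, $\Phi_{28}\Phi_{20}g$ or
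$\Phi_{36}\Phi_{20}g$, respectively, with $\deg(g)=4$. An element of order
$\ell$ in $\langle\sigma\rangle$ then has a fixed lattice of dimension $8+4=12$.
This contradicts Corollary \ref{25}.

So $p$ is unique, and $p\neq7$ because $7^8<6\cdot10^6$.
\end{proof}

By Lemma \ref{disc} the lattices $Z$ and $F$ are $p$-elementary.

\begin{lemma}
If $p\in\{2,3\}$, then Theorem \ref{main}(c) holds.
\end{lemma}

\begin{proof}
For $p=3$, Proposition \ref{elem}(a) gives $F\cong\sqrt3\Lambda_{24}$.
For $p=2$ the bound on $\det(F)$ gives $s_2\geq23$. The order of 2 modulo
$n_{2'}$ is 3, 6 or 12, so $s_2=24$. Hence $F=\sqrt2U$ with $U$ unimodular of
minimum at least 4. The linear form $u\mapsto(u,u)\bmod2$ on $U/2U\cong D$ is
$\sigma$-invariant. It vanishes because 1 is not an eigenvalue of $\sigma$ on
$D$. So $U$ is even and $U\cong\Lambda_{24}$.

In both cases $s_p=24$, so all factors of $\chi_F$ belong to $p$. They are
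distinct, because $F/pF\cong D$ is a cyclic module. For $p=2$ and
$n=140,156,180$ we choose the sign of $\sigma$ so that it has odd order on $F$.
Apart from the entries of the table in the theorem, the candidates for $\chi_F$
are then
$$\Phi_{13}\Phi_{26},\quad\Phi_7\Phi_{14}\Phi_{28},\quad\Phi_{21}\Phi_{42},\qquad
\Phi_{72},\quad\Phi_9\Phi_{18}\Phi_{36},\quad\Phi_{45},\quad\Phi_{16}\Phi_{48}.$$
We use two facts from the list of conjugacy classes of $\Aut(\Lambda_{24})$
\cite{ATLAS,Kondo}. An involution of trace 0 commutes with no element of order
7 or 13, which excludes the first three candidates. No element has
characteristic polynomial $\Phi_9^4$ or $\Phi_{16}^3$, which excludes the other
four on passing to a suitable power.
\end{proof}

\begin{lemma}
If $p=5$, then Theorem \ref{main}(c) holds.
\end{lemma}

\begin{proof}
Here $m:=n/5\in\{13,21,28,36\}$. We have $10\leq s_5\leq12$, and the order of 5
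modulo $m$ is 4 or 6. So $\det(F)=5^{12}$.

As $8$ divides $\dim(F)$, Milgram's formula \cite[Appendix 4]{MH} reads
$$\sum_{u\in D(F)}\exp(\pi i(u,u))=\sqrt{\det(F)}=5^6 .$$
If $m=13$, then an element of order 13 permutes the nonzero classes $u$ without
fixed points. The sum is then congruent to 1 modulo 13, whereas $5^6\equiv-1$.
So $m\neq13$.

Write $\chi_F=\Phi_mg$ with $\deg(g)=12$, and suppose $g\neq\Phi_m$. Let
$R=\ker g(\sigma)\leq\Gamma$, and let $\nu$ be the minimal polynomial of
$\sigma$ on $R$. By \eqref{glue}, $D(R)$ is a quotient of
$(R^\perp)^{\#}/\nu(\sigma)(R^\perp)^{\#}$. So $\det(R)$ divides the resultant
$\Res(\nu,\Phi_n\Phi_m)$; this standard argument is used, for example, in
\cite{McMullen}.

For $k<k'$, the number $|\Res(\Phi_k,\Phi_{k'})|$ is $\ell^{\varphi(k)}$ if
$k'/k$ is a power of a prime $\ell$, and 1 otherwise \cite{Apostol}. Hence
$\Res(\nu,\Phi_n)=\pm1$ by Lemma \ref{one}. The factors $\Phi_k$ of $\nu$ that
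can contribute to $\Res(\nu,\Phi_m)$ are
$$\begin{array}{|c|c|c|c|}\hline
m&21&28&36\\ \hline
k&3,\ 7,\ 42&4,\ 7,\ 14&4,\ 12,\ 9,\ 18\\
|\Res(\Phi_k,\Phi_m)|&7^2,\ 3^6,\ 2^{12}&7^2,\ 2^6,\ 2^6&3^2,\ 3^4,\ 2^6,\ 2^6\\ \hline
\end{array}$$
Since $\nu$ is squarefree of degree at most 12, we get
$\det(R)\leq6^6<\beta(12)$, a contradiction. So $\chi_F=\Phi_m^2$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{The remaining computations}\label{rest}

The following machine results are reported in \cite{Nebe}. They are quoted
here, not proved.
\begin{itemize}
\item[(C1)] For $n$ as in Theorem \ref{main}(a), an even unimodular ideal lattice
in $\Q(\zeta_n)$ has minimum at most 6 or is isometric to $\Gamma_{72}$.
\item[(C2)] The even ideal lattices of determinant $71$ in $\Q(\zeta_{71})$ have
minimum at most 6. So do the candidates for $Z$ of determinant $2^{24}$ in
$\Q(\zeta_{112})$ and of determinant $5^{12}$ in $\Q(\zeta_{180})$.
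\item[(C3)] Let $L$ be even and 5-elementary, of dimension 24, determinant
$5^{12}$ and minimum 8. If an automorphism has minimal polynomial $\Phi_m$ both
on $L$ and on $D(L)$, where $m=21$ or $28$, then $L$ is the Tits lattice.
This is obtained by enumerating two Hermitian genera.
\item[(C4)] Let $F$ be $\sqrt2\Lambda_{24}$ with $n\in\{104,140,156,168\}$, or
$\sqrt3\Lambda_{24}$ with $n\in\{105,156,168\}$, or the Tits lattice with
$n\in\{105,140\}$. Then every $\sigma$-invariant even unimodular overlattice of
a candidate $Z\perp F$ has minimum at most 6 or is isometric to $\Gamma_{72}$.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor}]
For $p=5$ the lattice $F$ has minimum exactly 8, because
$5^{12}<(10/8)^{24}\beta(24)$. The proof of Lemma \ref{disc} shows that
$D(F)\cong\F_5[x]/(\Phi_{n/5})$. So (C3) applies for $n=105$ and $140$.
Now (C1), (C2) and (C4) cover all cases of Theorem \ref{main} except
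$(n,p)=(180,3)$.
\end{proof}

\subsection{The case $n=180$, $p=3$}

In this case $\sigma$ acts on $\Lambda_{24}/3\Lambda_{24}$ with minimal polynomial
$$\Phi_{20}^3=(x^4+x^3+2x+1)^3(x^4+2x^3+x+1)^3\in\F_3[x].$$
The last lemma of \cite{Nebe} rules the case out by stating that no automorphism
of the Leech lattice acts in this way.

\begin{proposition}\label{gap}
There is an element $g\in\Aut(\Lambda_{24})$ of order $60$ with characteristic
polynomial $\Phi_{20}\Phi_{60}$ whose minimal polynomial on
$\Lambda_{24}/3\Lambda_{24}$ is $\Phi_{20}^3$.
\end{proposition}

\begin{proof}
Let $t\in M_{24}\leq\Aut(\Lambda_{24})$ be a coordinate permutation of cycle type
$3^8$. Its centraliser is $\langle t\rangle\times2.A_9$, where $2.A_9$ is the
nonsplit double cover and has centre $\{\pm1\}$ \cite{ATLAS}. Let $h\in2.A_9$
lift $(1,2)(3,4)(5,6,7,8,9)$. A double transposition lifts to elements of order
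4, so $h$ has order 20 and $h^{10}=-1$.

Under $t$ the space $\Q\Lambda_{24}$ splits into the fixed space, of dimension 8
over $\Q$, and its complement, of dimension 8 over $\Q(\zeta_3)$. The quasisimple
group $2.A_9$ acts faithfully on both, because its centre does. As $\Phi_{20}$
is irreducible over $\Q(\zeta_3)$, it is the characteristic polynomial of $h$ on
each of them. So $g:=ht$ has characteristic polynomial $\Phi_{20}\Phi_{60}$,
which is $\Phi_{20}^3$ modulo 3.

The standard coordinate frame spans a sublattice of 2-power index in
$\Lambda_{24}$. Hence $W:=\Lambda_{24}/3\Lambda_{24}$ is a free
$\F_3\langle t\rangle$-module of rank 8. On the 8-dimensional space $W/(t-1)W$
the element $g$ has characteristic polynomial $\Phi_{20}$. This is squarefree
modulo 3, so $W/(t-1)W$ is a cyclic $\F_3[g]$-module. Since $t-1$ is a nilpotent
element of $\F_3[g]$, Nakayama's lemma shows that $W$ is cyclic too. So the
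minimal polynomial of $g$ on $W$ equals its characteristic polynomial.
\end{proof}

\begin{remark}
{\rm The open case is a finite problem of the same kind as (C4). By the class
group and unit data in \cite{Nebe} there are at most 75 candidates for $Z$.
For given $Z$ and $g$, any two invariant gluings with $\sqrt3\Lambda_{24}$ differ
by a unit $u$ of $\F_3[x]/(\Phi_{20}^3)$ with $u(x)u(x^{-1})=1$, and there are
$80\cdot3^8$ such units. Finding a vector of norm at most 6 in each resulting
lattice would complete the proof of Nebe's theorem. We have not carried out this
computation.}
\end{remark}

\end{document}
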